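\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{corol}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[teo]{Remark}
\newtheorem{example}[teo]{Example}
\newtheorem{defin}[teo]{Definition}
\newtheorem{problem}[teo]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf\Large The sharp range of exponents for unique continuation\\ in elliptic systems of Lane--Emden type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

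{\small\noindent{\bf Abstract.}
We determine all exponents $p,q>0$ for which the strong unique continuation principle holds for systems with $|\Delta u|\le C|v|^q$, $|\Delta v|\le C|u|^p$ in dimension $N$. Moreira dos Santos, Nornberg and Soave proved it for $pq>1$ and left the case $pq=1$ open. We show that for $pq=1$ it holds if and only if $N\le 8$ or $\max\{p,q\}\le\frac{N+6}{N-8}$. Beyond this threshold we construct smooth, real, compactly supported solutions of a Lane--Emden system with continuous weights. Both statements come from a logarithmic refinement, whose exponent is optimal when $N\ge3$ and $\max\{p,q\}\ge\frac{N+2}{N-2}$.

\medskip
\noindent{\bf Keywords.} Unique continuation; Elliptic system; Lane--Emden; Counterexample.

\medskip
\noindent{\bf MSC2020.} 35B60, 35J47, 35J61, 42B15.}

\section{Introduction and main results}

This paper is about unique continuation for the system
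\begin{equation}\label{syst}
\begin{cases}
\Delta u+f(x,u,v)=0 & \text{in }\Omega\\
\Delta v+g(x,u,v)=0 & \text{in }\Omega,
\end{cases}
\end{equation}
in a domain $\Omega\subset\R^N$. The only assumption on the Carath\'eodory functions $f,g$ is that, for some $p,q>0$,
\begin{equation}\label{growth}
|f(x,u,v)|\le C|v|^q,\qquad |g(x,u,v)|\le C|u|^p
\end{equation}
on each compact subset of $\Omega\times\R^2$, with $C$ depending on the subset. The basic example is the Lane--Emden system with locally bounded weights,
\begin{equation}\label{LE}
\begin{cases}
\Delta u+a(x)|v|^{q-1}v=0 & \text{in }\Omega\\
\Delta v+b(x)|u|^{p-1}u=0 & \text{in }\Omega.
\end{cases}
\end{equation}

For one equation with at most linear growth at zero, the unique continuation principle (UCP) is classical; see \cite{Carleman,GL,JK,KT1}. Sublinear equations with a suitable sign are treated in \cite{Ru,SW}. The linear theory applies to \eqref{syst} when $p,q\ge1$, and a vector version of it for weakly coupled systems is given in \cite{CHS}. If one exponent is smaller than $1$, this theory no longer applies directly.

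Moreira dos Santos, Nornberg and Soave \cite[Theorem 1.2]{MNS} proved the strong UCP under \eqref{growth} whenever $pq>1$, by iterating a lemma of Caffarelli and Friedman \cite{CF1,CF2}. They observed that it fails in general for $pq<1$, although in that regime least energy solutions of the Neumann problem have nodal sets of measure zero \cite{ST}. They left the limit case $pq=1$ open \cite[Remark 1.3]{MNS}, with partial answers for radial solutions and for systems that reduce to one equation. We settle this case. The answer depends on the dimension.

As in \cite{MNS}, solutions are real valued and belong to $W^{2,m}_{\rm loc}(\Omega)$ for some $m>N$. Their Laplacians are then locally bounded, so they belong to $W^{2,m}_{\rm loc}(\Omega)$ for every finite $m$.

\begin{defin}
A function $u$ \emph{vanishes with infinite order} at $x_0$ if there is $\eps>0$ such that $\int_{B_r(x_0)}|u|^\eps\rmd x=o(r^n)$ as $r\to0$, for all $n$. The \emph{strong UCP holds for $(N,p,q)$} if, for every domain $\Omega\subset\R^N$ and all $f,g$ satisfying \eqref{growth}, the only solution of \eqref{syst} whose two components vanish with infinite order at a common point of $\Omega$ is $u\equiv v\equiv0$.
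\end{defin}

\begin{teo}\label{main}
Let $N\ge1$ and $p,q>0$. The strong UCP holds for $(N,p,q)$ if and only if
\begin{equation}\label{range}
pq>1,\qquad\text{or}\qquad pq=1\ \text{ and }\ (N-8)\max\{p,q\}\le N+6 .
\end{equation}
In all other cases there are continuous weights $a,b$ for which \eqref{LE} has a nontrivial classical solution in $\R^N$ that vanishes on a nonempty open set.
\end{teo}

We obtain Theorem \ref{main} from two results on a finer scale. Let $pq=1$, $\gamma\in\R$ and $L(s)=\log(e+1/|s|)$. Consider the inequalities
\begin{equation}\label{log}
|\Delta u|\le C|v|^qL(v)^\gamma,\qquad |\Delta v|\le C|u|^pL(u)^\gamma ,
\end{equation}
whose right-hand sides are read as $0$ where $v=0$ and $u=0$, respectively. Set
\[
\sigma=\frac{|p-1|}{p+1}=\frac{|q-1|}{q+1},\qquad \gamma_N(\sigma)=\frac{7-(N-1)\sigma}{4}.
\]
The last inequality in \eqref{range} is equivalent to $\gamma_N(\sigma)\ge0$.

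\begin{teo}\label{positive}
Let $N\ge3$, $pq=1$ and $\gamma\le\gamma_N(\max\{\sigma,2/N\})$. Let $u,v\in W^{2,m}_{\rm loc}(\Omega)$, $m>N$, satisfy \eqref{log} locally in a domain $\Omega$. If $u$ and $v$ vanish with infinite order at $x_0\in\Omega$, then $u\equiv v\equiv0$ in $\Omega$.
\end{teo}

\begin{teo}\label{negative}
Let $N\ge3$, $pq=1$ and $\gamma>\gamma_N(\sigma)$. There are $u,v\in C^\infty(\R^N)$, supported in $\overline B_1$ and both nontrivial, which satisfy \eqref{log} in $\R^N$.

Moreover, if $(N-1)\sigma>7+4k$ for an integer $k\ge0$, there is such a pair which solves \eqref{LE} in $\R^N$ with weights $a,b\in C^k_c(\R^N)$.
\end{teo}

When $\sigma\ge2/N$, that is $\max\{p,q\}\ge\frac{N+2}{N-2}$, the two theorems cover every real $\gamma$, including the endpoint. Theorem \ref{positive} also gives a new proof of the case $pq>1$.

The boundary version of the UCP in \cite{MNS} extends to the same range.

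\begin{corol}\label{boundary}
Assume \eqref{range}. Let $\Omega$ be a bounded $C^1$ domain in which \eqref{growth} holds up to the boundary, and let $u,v\in W^{2,m}(\Omega)$, $m>N$, solve \eqref{syst}. If $u$, $v$ and their normal derivatives vanish on a nonempty open subset of $\partial\Omega$, then $u\equiv v\equiv0$.
\end{corol}

\begin{rmk}
The following heuristic explains the threshold. Let $p\ge1$ and $\nu=(N-2)/2$. In a solution that dies out at a hypersurface, a large decay rate $\tau$ can be treated as constant over about $R=\tau^{1/2}$ wavelengths. A source of size $1$, spread over such a region, can be focused so that $u$ has size $R^{\nu-3}$ on a thin tube. A source of size $R^{\nu+4}$ on that tube can make $v$ of size $1$ in the whole region. The two components sustain each other if $p(\nu-3)>\nu+4$, that is, if $(N-8)p>N+6$.
\end{rmk}

The proof of Theorem \ref{positive} uses Sogge's bounds for spherical harmonics \cite{So1,So3}. These were brought into unique continuation by Jerison \cite{Je} and combined with convex weights by Koch and Tataru \cite{KT1}. We measure $u$ in $L^{p+1}$ and $v$ in $L^{q+1}$ on spheres, and we estimate both on a sphere where their decay touches a convex barrier.

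The building blocks for Theorem \ref{negative} are localized versions of two mutually dual examples, used by Jeong, Kwon and Lee \cite{JKL} to find necessary conditions for Carleman estimates with linear weights. Gluing harmonic pieces of increasing frequency is the traditional route to counterexamples; see \cite{Pl,KN,KT2}. Here the additional difficulty is that $\Delta u$ must vanish on the nodal set of $v$, and $\Delta v$ on that of $u$. We handle it with random coefficients and a lemma that moves sources into prescribed small balls.

Section \ref{sec pos} contains the proofs of Theorem \ref{positive}, of the sufficiency of \eqref{range}, and of Corollary \ref{boundary}. In Section \ref{sec neg} we prove Theorem \ref{negative} and the necessity of \eqref{range}. Section \ref{sec disc} gives examples and states what remains open.

\section{UCP in the limit case and its consequences}\label{sec pos}

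Let $N\ge3$ and $pq=1$. By symmetry we assume $p\ge1$. Throughout the paper $\nu=(N-2)/2$. In this section we set
\[
\bar\sigma=\max\{\sigma,2/N\},\qquad s_0=\frac{2}{1+\bar\sigma},\qquad \delta=(N-1)\Big(\frac1{s_0}-\frac12\Big)-\frac12 .
\]
Then $1<s_0\le\frac{2N}{N+2}$, $\delta>0$ and $\gamma_N(\bar\sigma)=(3-\delta)/2$. Both $p+1$ and $q+1$ lie in $[s_0,s_0']$.

Write $\|\cdot\|_s$ for the norm of $L^s(S^{N-1})$ and $\Pi_k$ for the projection onto spherical harmonics of degree $k$. Let
\[
A=(-\Delta_{S^{N-1}}+\nu^2)^{1/2}=\sum_k(k+\nu)\Pi_k .
\]
Since $s_0\le\frac{2N}{N+2}$, Sogge's theorem \cite{So1,So3} gives
\begin{equation}\label{sogge}
\|\Pi_kF\|_2\le C(1+k)^\delta\|F\|_{s_0}.
\end{equation}
Our first lemma follows from \eqref{sogge} by the standard localization argument for Bochner--Riesz means \cite{Fe,So2}.

\begin{lem}\label{multiplier}
Let $1\le\kappa\le\lambda$ and let $H\in C^\infty(\R)$ be real and even, with
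\begin{equation}\label{symbol}
|H^{(j)}(\xi)|\le C_j(\lambda+\xi)^{-1}(\kappa+|\xi-\lambda|)^{-j}\qquad\text{for }\xi\ge0,\ j\ge0 .
\end{equation}
Then $\|H(A)\|_{L^s\to L^s}\le C\lambda^{\delta-1}\kappa^{-\delta}$ for $s\in[s_0,s_0']$, where $C$ depends only on $N$, $s_0$ and the $C_j$.
\end{lem}

\begin{proof}
By duality and interpolation it suffices to take $s=s_0$. Let $G$ be an even Schwartz function with $\supp\widehat G\subset[-r,r]$. Since $\cos(tA)$ propagates with speed $1$, the kernel of $G(A)$ vanishes at distances larger than $r$. Splitting the sphere into pieces of size $\min\{r,1\}$ and using H\"older's inequality on each, we get
\begin{equation}\label{local}
\|G(A)\|_{L^{s_0}\to L^{s_0}}\le Cr^{\delta+1/2}\|G(A)\|_{L^{s_0}\to L^2}.
\end{equation}

Now let $\rho\ge1$, let $\psi$ range over a bounded subset of $C_c^\infty([-2,2])$, and put
\[
G_{\psi,\rho}(\xi)=\psi\Big(\frac{\xi-\lambda}\rho\Big)+\psi\Big(\frac{-\xi-\lambda}\rho\Big).
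\]
A dyadic decomposition of $\widehat\psi$ gives $\psi=\sum_{l\ge0}\psi^l$, where $\supp\widehat{\psi^l}\subset[-2^l,2^l]$ and $|\psi^l(\xi)|\le C_n2^{-ln}(1+|\xi|)^{-n}$ for all $n$. By orthogonality and \eqref{sogge}, for large $n$,
\[
\|G_{\psi^l,\rho}(A)\|_{L^{s_0}\to L^2}^2\le C4^{-ln}\sum_k\Big(1+\frac{|k+\nu-\lambda|}{\rho}\Big)^{-2n}(1+k)^{2\delta}\le C4^{-ln}\rho(\lambda+\rho)^{2\delta}.
\]
We apply \eqref{local} with $r=2^l/\rho$ and sum over $l$. This yields
\[
\|G_{\psi,\rho}(A)\|_{L^{s_0}\to L^{s_0}}\le C(1+\lambda/\rho)^\delta .
\]

Finally, using a cutoff at scale $\lambda$, write $H(\xi)=H_+(\xi)+H_+(-\xi)$ with $H_+$ supported in $[-\lambda/2,\infty)$. Decompose $H_+$ dyadically around $\lambda$. By \eqref{symbol},
\[
H=\sum_{i\ge0}(\lambda+\rho_i)^{-1}G_{\psi_i,\rho_i},\qquad\rho_i=2^i\kappa,
\]
with $\psi_i$ bounded in $C_c^\infty([-2,2])$. As $\delta>0$ and $\kappa\le\lambda$, the sum $\sum_i(\lambda+\rho_i)^{-1}(1+\lambda/\rho_i)^\delta$ is at most $C\lambda^{-1}(\lambda/\kappa)^\delta$.
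\end{proof}

For a function $z$ on $\R^N$, let $z[t]$ be the function $\omega\mapsto z(e^{-t}\omega)$ on $S^{N-1}$. We call $z$ \emph{flat} if $|z|+|Dz|+|\Delta z|=O(|x|^n)$ a.e.\ near $0$, for all $n$.

\begin{lem}\label{sphere}
Let $z\in W^{2,m}(\R^N)$, $m>N$, be flat and compactly supported, with $\Delta z$ bounded. For $1\le\kappa\le\lambda$, $s\in[s_0,s_0']$ and $t\in\R$,
\[
\|z[t]\|_s\le C\lambda^{\delta-1}\kappa^{-\delta}\int_\R e^{(\lambda-\nu)\theta+\kappa\theta_+/2-2(t+\theta)}\,\|(\Delta z)[t+\theta]\|_s\rmd\theta ,
\]
where $C$ depends only on $N$ and $s_0$.
\end{lem}

\begin{proof}
The functions $Z(t)=e^{-\nu t}z[t]$ and $F(t)=e^{-(\nu+2)t}(\Delta z)[t]$ satisfy $Z''-A^2Z=F$. Together with $Z'$, they vanish near $-\infty$ and decay faster than any exponential at $+\infty$. Hence, with $\xi=k+\nu$, integration by parts gives two formulas:
\[
\Pi_kZ(t)=\int_\R\frac{\sinh(\xi\theta_+)}{\xi}\,\Pi_kF(t+\theta)\rmd\theta=-\int_\R\frac{e^{-\xi|\theta|}}{2\xi}\,\Pi_kF(t+\theta)\rmd\theta .
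\]
Let $\chi$ be smooth and even, equal to $1$ on $[0,\lambda+\kappa/8]$ and to $0$ on $[\lambda+\kappa/4,\infty)$, with $|\chi^{(j)}|\le C_j\kappa^{-j}$. Combining the two formulas,
\[
Z(t)=\int_\R e^{\lambda\theta+\kappa\theta_+/2}H_\theta(A)F(t+\theta)\rmd\theta,
\]
where
\[
H_\theta(\xi)=e^{-\lambda\theta-\kappa\theta_+/2}\Big(\chi(\xi)\frac{\sinh(\xi\theta_+)}{\xi}-(1-\chi(\xi))\frac{e^{-|\xi\theta|}}{2|\xi|}\Big).
\]
By Lemma \ref{multiplier}, it remains to check \eqref{symbol} for $H_\theta$, uniformly in $\theta$.

Let $0\le\xi\le\lambda/2$. Then $H_\theta(\xi)=0$ for $\theta\le0$. For $\theta>0$, the identity $\xi^{-1}\sinh(\xi\theta)=\int_0^\theta\cosh(\xi r)\rmd r$ gives $|H_\theta^{(j)}(\xi)|\le\theta^{j+1}e^{-\lambda\theta/2}\le C_j\lambda^{-j-1}$.

For $\xi\ge\lambda/2$, $H_\theta$ is a sum of at most three terms $\pm(2\xi)^{-1}\tilde\chi(\xi)e^{-l(\xi)|\theta|}$. Here $\tilde\chi$ is $\chi$ or $1-\chi$, and $l(\xi)$ is $\xi-\lambda$ or $\lambda+\kappa/2\pm\xi$. On the support of each term, $l(\xi)\ge c(\kappa+|\xi-\lambda|)$. Since $|\theta|^je^{-l|\theta|}\le C_jl^{-j}$, we obtain \eqref{symbol}.
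\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $x_0=0$. Since $L\ge1$, we may assume $\gamma=(3-\delta)/2$.

\smallskip
\emph{Step 1: $u$ and $v$ are flat.}
The function $u$ is Lipschitz near $0$ and $u(0)=0$. So $|u|\ge|u(x)|/2$ on a ball of radius $c|u(x)|\le|x|$ around $x$, and
\[
|u(x)|^{N+\eps}\le C\int_{B_{2|x|}}|u|^\eps .
\]
Thus $u=O(|x|^n)$ for all $n$, and likewise $v$. The same follows for the Laplacians by \eqref{log}, and for the gradients by interior estimates.

\smallskip
\emph{Step 2: a touching barrier.}
Set
\[
M(t)=\max\big\{\|u[t]\|_{p+1},\ \|v[t]\|_{q+1}^{\,q}\big\},\qquad \phi(y)=\frac{y_+^2}{1+y_+}.
\]
The function $\phi$ is convex and $C^1$. Take $T\ge16$ so large that $M(t)\le e^{-2t}$ for $t\ge T-1$. We claim that $M\equiv0$ on $(T,\infty)$ if $T$ is large enough.

Suppose not. The quotient $(-\log M(t)-t)/\phi(t-T)$ is continuous from $(T,\infty)$ to $(0,\infty]$. It is finite somewhere and tends to $\infty$ at both ends. Let $\tau$ be its minimum, and from now on let $t$ be a point where it is attained. Put $y=t-T$ and $h(t')=t'+\tau\phi(t'-T)$. Then
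\begin{equation}\label{touch}
M\le e^{-h}\ \text{ on }[T-1,\infty),\qquad M(t)=e^{-h(t)} .
\end{equation}
From $M(t)\le e^{-2t}$ and $\phi(y)\le\min\{y,y^2\}$ we get
\begin{equation}\label{tau}
\tau\phi(y)\ge t,\qquad \tau y\ge1,\qquad \tau y^2\ge16,\qquad\tau\ge1 .
\end{equation}
Below, constants may depend on $u,v$, but not on $T$, $t$ or $\tau$.

Let $\zeta(x)=\zeta_0(e^Tx)$, where $\zeta_0\in C_c^\infty(B_2)$ equals $1$ on $B_1$. For a.e.\ $t'\ge T-1$ we have
\begin{equation}\label{source}
\begin{aligned}
\|\Delta(\zeta u)[t']\|_{p+1}&\le Ce^{-h(t')}h(t')^\gamma,\\
\|\Delta(\zeta v)[t']\|_{q+1}&\le Ce^{-ph(t')}h(t')^\gamma .
\end{aligned}
\end{equation}
For $t'\le T$ this follows from flatness, because $h(t')=t'$. Let $t'>T$ and $\eps=e^{-ph(t')}$. Then $\|v[t']\|_{q+1}\le\eps$, and $L(\eps)$ is comparable to $h(t')$. On the sphere $|x|=e^{-t'}$,
\[
|v|^qL(v)^\gamma\le C(|v|^q+\eps^q)L(\eps)^\gamma .
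\]
For $\gamma\ge0$, this is seen by treating $|v|\ge\eps$ and $|v|<\eps$ separately. For $\gamma<0$, the Lipschitz argument of Step 1, applied on $S^{N-1}$, gives $\|v[t']\|_\infty\le C\eps^c$, so that $L(v)\ge c'L(\eps)$. Since $q(p+1)=q+1$, the first bound in \eqref{source} follows. The second is proved in the same way, using $p(q+1)=p+1$.

\smallskip
\emph{Step 3: the estimate at the touching point.}
Let $(z,s,\mu)$ be $(\zeta u,p+1,1)$ or $(\zeta v,q+1,p)$. Choose
\[
\lambda=\nu+1+\mu h'(t),\qquad \kappa=\max\{1,\kappa_0\},\qquad\kappa_0^2=\frac{\tau}{2(1+y)^3}.
\]
By \eqref{tau}, $\tau\phi'(y)\ge\tau y/(1+y)\ge\kappa_0$, so $\kappa\le\lambda$. Let
\[
E(\theta)=h(t+\theta)-h(t)-h'(t)\theta\ge0 .
\]
Lemma \ref{sphere}, \eqref{source} and $\mu\ge1$ give $e^{\mu h(t)}\|z[t]\|_s\le Ce^{-t}I$, where
\[
I=\lambda^{\delta-1}\kappa^{-\delta}\int_{t+\theta\ge T-1}e^{-E(\theta)+\kappa\theta_+/2-(t+\theta)}\,h(t+\theta)^\gamma\rmd\theta .
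\]
We show that $I\le Ct^C$.

If $\kappa_0\le1$, then $\kappa=1$ and $\tau\le2t^3$. Hence $1\le\lambda\le Ct^3$ and $1\le h(t+\theta)\le3t^3(t+\theta)$. The exponential in $I$ is at most $e^{-(t+\theta)/2}$, and the bound follows.

Let $\kappa=\kappa_0>1$. Then $1/\kappa\le y$: this is clear for $y\ge1$, and follows from $\tau y^2\ge16$ for $y<1$. For $|\theta|\le y$,
\[
E(\theta)=\frac{\tau\theta^2}{(1+y)^2(1+y+\theta)}\ge\kappa^2\theta^2 .
\]
So $E(\pm1/\kappa)\ge1$, and by convexity $E(\theta)\ge\kappa|\theta|-1$ on $\R$. Next, $\sqrt\phi$ is $1$-Lipschitz. Hence on $[T-1,\infty)$ the function $\sqrt h\ge1$ has Lipschitz constant at most $2\sqrt\tau\le3t^{3/2}\kappa$, which gives
\[
h(t+\theta)^\gamma\le h(t)^\gamma\,(1+3t^{3/2}\kappa|\theta|)^{2|\gamma|}.
\]
Therefore $I\le Ct^C\lambda^{\delta-1}\kappa^{-\delta-1}h(t)^\gamma$. By \eqref{tau}, the three ratios $\lambda/(\tau y)$, $\kappa/\sqrt\tau$ and $h(t)/(\tau y^2)$ lie between $(Ct^C)^{-1}$ and $Ct^C$. Since $\gamma=(3-\delta)/2$, the powers of $\tau$ cancel:
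\[
I\le Ct^C\,\tau^{\delta-1-\frac{\delta+1}2+\gamma}\,y^{\delta-1+2\gamma}=Ct^Cy^2\le Ct^{C+2}.
\]

In both cases $e^{\mu h(t)}\|z[t]\|_s\le Ct^Ce^{-t}$, which is less than $1$ for large $T$. So $M(t)<e^{-h(t)}$, contradicting \eqref{touch}. This proves the claim: $u$ and $v$ vanish near $0$.

\smallskip
\emph{Step 4: propagation.}
Let $\mathcal N\neq\emptyset$ be the interior of $\{u=v=0\}$. If $\mathcal N\ne\Omega$, there is a ball $B\subset\mathcal N$ with $\overline B\subset\Omega$ whose boundary contains a point outside $\mathcal N$. Take this point as the origin.

We use the lemma of Caffarelli and Friedman \cite{CF1,CF2}, as stated in \cite[Lemma 3.1]{MNS}. If $z\in W^{2,m}$ and $|\Delta z|\le C|x|^\beta$ near $0$, with $\beta>0$ not an integer, then $z=P+O(|x|^{\beta+2})$ for a polynomial $P$ of degree less than $\beta+2$. If $z=0$ in $B$, then $P=0$, since otherwise its lowest homogeneous part would vanish on a half-space.

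Suppose $u=O(|x|^n)$ and $v=O(|x|^{pn})$ for some real $n>0$; this is true for $n=q$. By \eqref{log}, $\Delta u=O(|x|^\beta)$ for all $\beta<n$, and $\Delta v=O(|x|^\beta)$ for all $\beta<pn$. The lemma gives $u=O(|x|^{n+1})$ and $v=O(|x|^{pn+1})$, so $n$ can be replaced by $n+q$. By induction, $u$ and $v$ vanish with infinite order at $0$. Steps 1--3 give $0\in\mathcal N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: sufficiency]
If $N\le2$, we add dummy variables and pass to $N=3$. If $pq>1$, choose $\tilde p<p$ and $\tilde q<q$ with $\tilde p\tilde q=1$. Since $u,v$ are locally bounded, \eqref{log} holds locally with these exponents and any $\gamma$, so Theorem \ref{positive} applies. If $pq=1$, then \eqref{range} gives $\gamma_N(\sigma)\ge0$, while $\gamma_N(2/N)>5/4$ always. So Theorem \ref{positive} applies with $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{boundary}]
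As in \cite{MNS}, take a small ball $B$ centered on the given part of $\partial\Omega$, and extend $u,v,f,g$ by zero to $\Omega\cup B$. The extended pair is a $W^{2,m}$ solution that vanishes on an open set. Theorem \ref{main} applies.
\end{proof}

\section{Failure of UCP beyond the threshold}\label{sec neg}

Let $N\ge3$, $pq=1$, $p\ge1$ and $\gamma>\gamma_N(\sigma)$. The last condition is equivalent to $\nu+4<2\gamma+p(2\gamma+\nu-3)$. So we can fix $\eta\in(0,1/10)$, as small as we wish, with
\begin{equation}\label{eta}
\nu+4+6\eta\le2\gamma+p\big(2\gamma-4-2\eta+(\nu+1)(1-3\eta)\big).
\end{equation}
We also fix $K=p\nu/\eta$. Constants may depend on these parameters. Apart from $\nu$, the auxiliary notation of Section \ref{sec pos} is no longer in force.

\subsection{Two families of waves}

Write $X=(y,t)\in\R^{N-1}\times\R$, and let $R$ be a large parameter. Fix $\beta\in C^\infty(S^{N-2})$, supported in $\{|\omega-e_1|\le1/10\}$ and equal to $1$ on $\{|\omega-e_1|\le1/20\}$. For a polynomial $\psi$, let
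\[
W_\psi(y,t)=R^\nu\re\int_{S^{N-2}}\beta(\omega)\,e^{-z}R^{-\psi(z/R)}\rmd\omega,\qquad z=t-i\,\omega\cdot y .
\]
This function is harmonic, because the integrand is holomorphic in $z$.

Let $\chi\in C_c^\infty(-1/2,1/2)$ equal $1$ on $[-1/4,1/4]$. Let $\chi_0$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Fix $T_0\ge8$ with $\eta(T_0^2/16-1/4)\ge\nu$, and define
\begin{align*}
U_R&=\chi(|y|/R)\,\chi(t/(T_0R))\,W_{\psi_1},& \psi_1(z)&=\eta z^2,\\
V_R&=\chi_0(y_1)\,\chi(|y|/R)\,\chi(t/R)\,W_{\psi_2},& \psi_2(z)&=20K(z^2+iz).
\end{align*}
The wave $U_R$ has a small Laplacian and focuses on the axis $y=0$. The wave $V_R$ is emitted from that axis and is almost harmonic away from it. Fix $\eps_0\in(0,1/16)$ such that $|\psi_2(z)|\le\eta$ for $|z|\le4\eps_0$.

\begin{lem}\label{waves}
The functions $U_R,V_R$ are smooth and supported in $\{|X|\le CR\}$, and $V_R=0$ for $|t|\ge R/2$. Moreover:
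\begin{enumerate}[(i)]
\item $|D^kU_R|+|D^kV_R|\le C_kR^Ce^{-t}$, with $C$ independent of $k$.
\item $|\Delta U_R|\le CR^{\eta-1}e^{-t}$.
\item $|\Delta V_R|\le CR^\nu(1+|y|)^{-K}e^{-t}$.
\item Let $Z=U_R$ and $|t_0|\le R$, or let $Z=V_R$ and $|t_0|\le\eps_0R$. Suppose that $R^{3\eta}/2\le|y_0|\le2\eps_0R$, and that $\omega_0=y_0/|y_0|$ satisfies $|\omega_0-e_1|\le1/20$. Then there are $\vartheta\in\R$ and $\mathcal A\ge cR^{-\eta}(R/|y_0|)^\nu$ such that
\[
Z(y_0+y,t_0+t)=\mathcal Ae^{-t_0}\big(e^{-t}\cos(\omega_0\cdot y+\vartheta)+o(1)\big)\qquad\text{for }|X|\le1,
\]
uniformly as $R\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For $|X|\le CR$, a derivative in $X$ that falls on $R^{-\psi(z/R)}$ costs a factor $O(R^{-1}\log R)$. This gives (i). It also shows that $e^tW_\psi$ and the components of $e^tDW_\psi$ have the form $R^\nu\re\mathcal I_\alpha(y)$, where
\[
\mathcal I_\alpha(y)=\int_{S^{N-2}}e^{i\omega\cdot y}\alpha(\omega)\rmd\omega,\qquad
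\|\alpha\|_{C^k}\le C_k\Big(1+\frac{|y|\log R}{R}\Big)^k\max_{\omega\in\supp\beta}R^{-\re\psi(z/R)} .
\]
The amplitude $\alpha$ depends on $X$ and is supported in $\supp\beta$. With $s=\omega\cdot y$,
\[
\re\psi_1(z/R)=\eta\,\frac{t^2-s^2}{R^2},\qquad\re\psi_2(z/R)=20K\Big(\frac{t^2-s^2}{R^2}+\frac sR\Big).
\]
We use three standard facts \cite[Theorems 7.7.1 and 7.7.5]{Ho}, valid for $|y|\ge1$ with some $n=n(N)$ and $c_N\ne0$:
\begin{align}
|\mathcal I_\alpha(y)|&\le C|y|^{-\nu}\|\alpha\|_{C^n};\label{sp1}\\
|\mathcal I_\alpha(y)|&\le C_k|y|^{-k}\|\alpha\|_{C^k}\ \text{ for all }k, &&\text{if }|y_1|\le|y|/2;\label{sp2}\\
\mathcal I_\alpha(y)&=c_N|y|^{-\nu}e^{i|y|}\alpha(y/|y|)+O\big(|y|^{-\nu-1}\|\alpha\|_{C^n}\big), &&\text{if }y_1\ge|y|/2.\label{sp3}
\end{align}

(ii) We have $|\Delta U_R|\le CR^{-1}(|W_{\psi_1}|+|DW_{\psi_1}|)$. On the support of $\Delta U_R$ we have $|y|\le R/2$, and either $|y|\ge R/4$ or $|t|\ge T_0R/4$. In the first case $\re\psi_1\ge-\eta/4$, and we use \eqref{sp1}. In the second case $\re\psi_1\ge\nu$, and the trivial bound for $\mathcal I_\alpha$ suffices.

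(iii) We have $|\Delta V_R|\le C(|W_{\psi_2}|+|DW_{\psi_2}|)$. On the support, $y_1\ge0$ and $|y|\le R/2$. There $\re\psi_2\ge-30K|y|/R$, and $R^{-1}|y|\log R\le\log(1+|y|)$ by concavity. Hence
\[
\|\alpha\|_{C^k}\le C_k(1+|y|)^{30K+1}.
\]
This proves (iii) for $|y|\le2$ and, by \eqref{sp2}, for $y_1\le|y|/2$.

In the remaining region $y_1>|y|/2>1$, so $\Delta V_R=0$ unless $|y|\ge R/4$ or $|t|\ge R/4$. For $\omega\in\supp\beta$ we now have $2|y|/5\le s\le R/2$, and therefore
\[
\re\psi_2(z/R)\ge20K\Big(\frac{t^2}{R^2}+\frac{|y|}{5R}\Big)\ge K .
\]
The trivial bound gives $|\Delta V_R|\le CR^{\nu-K}e^{-t}$, which is enough.

(iv) The cutoffs equal $1$ at the points considered. Put $z_0=t_0-i\omega\cdot y_0$. Then
\[
Z(y_0+y,t_0+t)=R^\nu e^{-t_0-t}\re\mathcal I_\alpha(y_0),\qquad \alpha(\omega)=\beta(\omega)e^{i\omega\cdot y}R^{-\psi((z_0+z)/R)}.
\]
Here $\|\alpha\|_{C^n}\le CR^\eta\log^nR$. Also $\alpha(\omega_0)=\alpha_0e^{i\omega_0\cdot y}(1+o(1))$, where $\alpha_0=R^{-\psi((t_0-i|y_0|)/R)}$ satisfies $|\alpha_0|\ge R^{-\eta}$. The relative error in \eqref{sp3} is thus $O(R^{2\eta}|y_0|^{-1}\log^nR)=o(1)$. This proves (iv) with $\mathcal A=|c_N\alpha_0|(R/|y_0|)^\nu$.
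\end{proof}

\subsection{Moving the sources}

From now on $R$ is a function on $B_1$. We set
\[
R=(1-|x|^2)^{-1/\eta},\qquad\tau=R^{2+\eta},\qquad w=e^{-R^2}.
\]
Direct computation gives
\begin{equation}\label{weight}
|D(R^2)|=\frac{4|x|}{\eta}\,\tau,\qquad|D^2(R^2)|\le C\frac{\tau^2}{R^2},\qquad\frac R\tau=\frac{1-|x|^2}{R}.
\end{equation}
Let $\ell=c_0/\tau$, with $c_0>0$ so small that $\ell$ is $\frac1{10}$-Lipschitz in $B_1$. In particular $\ell\le\frac1{10}\dist(\cdot,\partial B_1)$.

A positive continuous function $\Phi$ is \emph{$\Lambda$-moderate} if $\Lambda^{-1}\le\Phi(x')/\Phi(x)\le\Lambda$ whenever $|x'-x|\le\ell(x)$. The functions $R,\tau,w$ are moderate. Hence there is $\Lambda$ such that, for every nonempty set $\Gamma\subset B_1$, the functions
\begin{equation}\label{majorants}
\Phi_1=R^{2\gamma}w,\qquad\Phi_2=\tau^2R^{\nu+3\eta}\big(1+\tau\dist(\cdot,\Gamma)\big)^{-K}w^p
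\end{equation}
are $\Lambda$-moderate. We fix this $\Lambda$.

Let $\rho\in(0,1/12)$ be a small constant, depending only on $N$ and $\Lambda$, to be chosen in Lemma \ref{move}. Take a maximal disjoint family of closed balls $Q_i$ with centers $\xi_i\in B_1$ and radii $r_i=\rho\,\ell(\xi_i)$. It is locally finite, so $|\xi_i|\to1$. By maximality the concentric balls $3Q_i$ cover $B_1$. By comparing volumes, each point lies in at most $C_N\rho^{-N}$ of the balls $B_{\ell(\xi_i)}(\xi_i)$.

We use the following conventions.
\begin{itemize}
\item $\|F\|_{Q_i}=\max_{Q_i}|F|$. In estimates on $Q_i$, moderate functions are evaluated at $\xi_i$.
\item $F\lessapprox G$ means that $F\le C_\eps R^\eps G$ for every $\eps>0$.
\item $F\in C^\infty(B_1)$ is \emph{$\mu$-tame} if $|D^kF|\le C_k\tau^kR^Cw^\mu$ for all $k$, with $C$ independent of $k$. For $\mu>0$, its extension by zero is then smooth in $\R^N$.
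\item A sequence of open balls $G_i\subset Q_i$ is \emph{admissible} if their radii are $\gtrapprox r_i$.
\end{itemize}

\begin{lem}\label{peak}
Let $F$ be $\mu$-tame, with $\|F\|_{Q_i}\ge R^{-C}w^\mu$ for large $i$. Then $\|D^kF\|_{Q_i}\lessapprox\tau^k\|F\|_{Q_i}$ for large $i$. Moreover, there are admissible balls $G_i$ such that $|F|\ge\frac12\|F\|_{Q_i}$ on $G_i$ for large $i$.
\end{lem}

\begin{proof}
For $n>k$, the interpolation inequality for derivatives on a ball gives
\[
r_i^k\|D^kF\|_{Q_i}\le C_n\|F\|_{Q_i}\Big(1+\frac{r_i^n\|D^nF\|_{Q_i}}{\|F\|_{Q_i}}\Big)^{k/n}\le C_n'R^{C'k/n}\|F\|_{Q_i}.
\]
As $n$ is arbitrary, the first assertion follows. For the second, take $G_i\subset Q_i$ of radius $\frac14\min\{r_i,\|F\|_{Q_i}/\|DF\|_{Q_i}\}$, with closure containing a maximum point of $|F|$ on $Q_i$. The finitely many remaining $G_i$ are chosen arbitrarily.
\end{proof}

\begin{lem}\label{move}
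Let $\Phi\le CR^Cw^\mu$ be $\Lambda$-moderate, let $F$ be $\mu$-tame with $|\Delta F|\le C\Phi$, and let $G_i$ be admissible balls. Then there is a $\mu$-tame function $\widetilde F$ such that:
\begin{enumerate}[(i)]
\item $\Delta\widetilde F=\sum_ih_i$, where $h_i\in C_c^\infty(G_i)$ is radial about the center of $G_i$ and $|D^kh_i|\lessapprox\tau^k\Phi$;
\item $|\widetilde F-F|\lessapprox\tau^{-2}\Phi$;
\item $\|\widetilde F\|_{Q_i}\gtrapprox\|F\|_{Q_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
Partition $B_1$ into measurable sets $E_i\subset3Q_i$. Let $\phi_i\in C_c^\infty(G_i)$ be a rescaled copy of a fixed nonnegative radial bump, equal to $1$ at the center. Write $\ell_i=\ell(\xi_i)$. Let $\chi_i\in C_c^\infty(B_{\ell_i}(\xi_i))$ be a rescaled cutoff, equal to $1$ on $B_{\ell_i/2}(\xi_i)$.

Consider the Banach space of measurable functions $S$ with $\|S\|_\Phi=\|S/\Phi\|_{L^\infty(B_1)}<\infty$. For such $S$, put $S_i=S1_{E_i}-c_i\phi_i$, with $c_i$ chosen so that $\int S_i=0$. Then
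\[
\|S_i\|_{L^1}\le C_N\Lambda\,r_i^N\Phi(\xi_i)\|S\|_\Phi,\qquad |c_i|+\|S_i\|_{L^\infty}\lessapprox\Phi(\xi_i)\|S\|_\Phi .
\]
Note that the first bound does not depend on the size of $G_i$.

Let $P_i$ be the Newtonian potential with $\Delta P_i=S_i$. Then $|P_i|\le Cr_i^2\|S_i\|_{L^\infty}$. Since $S_i$ has mean zero and is supported in $3Q_i$, on the support of $D\chi_i$ we also have
\[
|P_i|+\ell_i|DP_i|\le C_Nr_i\ell_i^{1-N}\|S_i\|_{L^1}.
\]
Therefore $\Delta(\chi_iP_i)=S_i+\mathcal R_iS$, where $\mathcal R_iS$ is linear in $S$, is supported in $B_{\ell_i}(\xi_i)$, and satisfies $|\mathcal R_iS|\le C_N\Lambda^2\rho^{N+1}\Phi\|S\|_\Phi$. By the overlap bound, the operator $\mathcal R=\sum_i\mathcal R_i$ has norm at most $C_N\Lambda^2\rho$. We choose $\rho$ so that this is at most $1/2$.

Now solve $S+\mathcal RS=\Delta F$, and let $F_1=F-\sum_i\chi_iP_i$. Then
\[
\Delta F_1=\sum_ic_i\phi_i,\qquad|F_1-F|\lessapprox\tau^{-2}\Phi .
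\]
Set $\widetilde F=F_1+\sum_i\pm(\tau^{-2}\Phi)(\xi_i)\phi_i$, where the $i$-th sign is that of $F_1$ at the center of $G_i$ (either sign if $F_1$ vanishes there). Properties (i) and (ii) hold. The choice of signs gives $\|\widetilde F\|_{Q_i}\ge\tau^{-2}\Phi$, which together with (ii) implies (iii). Finally, $\widetilde F$ is $\mu$-tame by (i), (ii) and interior estimates on balls of radius $\ell$.
\end{proof}

\subsection{Construction of the solution}

We first build a pair with small Laplacians that is large somewhere in each $Q_i$.

\begin{lem}\label{approx}
There are a nonempty set $\Gamma\subset B_1$, a $1$-tame function $u_0$ and a $p$-tame function $v_0$ such that $|\Delta u_0|\le C\Phi_1$, $|\Delta v_0|\le C\Phi_2$ and, for large $i$,
\begin{align}
\|v_0\|_{Q_i}&\ge R^\eta w^p,\label{low1}\\
\|u_0\|_{Q_i}&\ge\tau^{-2}R^{2\gamma+1-3\eta}\,w,\label{low2}\\
\|u_0\|_{Q_i}&\ge\tau^{-2}R^{2\gamma+(\nu+1)(1-3\eta)}\,w\qquad\text{if }\tau\dist(\xi_i,\Gamma)\le R^\eta.\label{low3}
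\end{align}
\end{lem}

\begin{proof}
Fix an integer $J$ with $\eta J\ge(2+\eta)N$. Since $N\ge3$, there are unit vectors $\theta_1,\dots,\theta_J\in\R^{N-1}$ and $c_1\in(0,1/40)$ with $|\theta_k\pm\theta_l|\ge5c_1$ for $k\ne l$. Let $O_l$ be a rotation with $O_l\theta_l=e_1$.

\smallskip
\emph{Step 1: placing the waves.}
For a point $x_j$ near $\partial B_1$, write $R_j,\tau_j,w_j$ for the values of $R,\tau,w$ at $x_j$. Attach to $x_j$ the coordinates
\[
X=(y,t)=|D(R^2)(x_j)|\,O(x-x_j),
\]
where $O$ is orthogonal and $t=D(R^2)(x_j)\cdot(x-x_j)$. By \eqref{weight}, for any fixed $C$ and $x_j$ close enough to $\partial B_1$, the set $\{|X|\le CR_j\}$ is compactly contained in $B_1$. On this set, up to constant factors,
\begin{equation}\label{freeze}
R\approx R_j,\qquad\tau\approx\tau_j,\qquad w\approx w_je^{-t}.
\end{equation}
Let the $x_j$ be the centers of a maximal disjoint family of balls of radii $c_2R_j/\tau_j$, centered in a thin shell $\{r_*\le|x|<1\}$. For small $c_2$, the sets $\{|X|\le c_1\eps_0R_j/p\}$ cover the shell. By \eqref{freeze} and comparison of volumes, the sets $\{|X|\le CR_j\}$ have bounded overlap.

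In the coordinates attached to $x_j$, put $y^k=-\eps_0R_j\theta_k/p$ and $\alpha_j=w_j\tau_j^{-2}R_j^{2\gamma+1-\eta}$. For $1\le k,l\le J$, define
\begin{align*}
v_{j,l}&=w_j^pR_j^{3\eta}\,V_{R_j}\big(pO_ly+\eps_0R_je_1,\ pt\big),\\
u_{j,0,l}&=\alpha_j\,U_{R_j}\big(O_ly+\eps_0R_je_1,\ t\big),\\
u_{j,k,l}&=\alpha_j\,U_{R_j}\big(O_l(y-y^k)+R_j^{3\eta}e_1,\ t\big).
\end{align*}
The wave $v_{j,k}$ is emitted from the segment $\{y=y^k,\ |t|\le R_j/2\}$, and the waves $u_{j,k,l}$ focus close to this segment. Let $\Gamma$ be the union of these segments over all $j$ and $k$.

Let $u_0$ be the sum of all the $u$-waves and $v_0$ the sum of all the $v$-waves, each wave multiplied by a coefficient in $[-1,1]$. For any choice of coefficients, Lemma \ref{waves}(i)--(iii), \eqref{freeze} and bounded overlap give tameness and the bounds for $\Delta u_0$ and $\Delta v_0$.

\smallskip
\emph{Step 2: avoiding cancellation.}
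Choose the coefficients independently and uniformly at random. Fix a large $i$. To each of \eqref{low1}--\eqref{low3} we associate $J$ waves $F_1,\dots,F_J$.

For \eqref{low1} and \eqref{low2}, pick $j$ such that $\xi_i\in\{|X|\le c_1\eps_0R_j/p\}$, and take $F_l=v_{j,l}$ and $F_l=u_{j,0,l}$, respectively. In the situation of \eqref{low3}, there are $j,k$ such that the coordinates of $\xi_i$ satisfy $|y-y^k|\le CR_j^\eta\le c_1R_j^{3\eta}$ and $|t|\le R_j$. There we take $F_l=u_{j,k,l}$.

In each case Lemma \ref{waves}(iv) applies to every $F_l$ at $\xi_i$. We have $|y_0|\approx R_j$ in the first two cases and $|y_0|\approx R_j^{3\eta}$ in the third. Let $\mathcal B$ be the right-hand side of the inequality in question. Let $\mu=p$ for \eqref{low1} and $\mu=1$ otherwise. Recenter $X$ at $\xi_i$. On a ball $\{|X|\le c_3\}\subset Q_i$, with $c_3>0$ fixed, we obtain
\[
F_l=\mathcal A_l\big(e^{-\mu t}\cos(\mu\,\omega_l\cdot y+\vartheta_l)+o(1)\big),\qquad\mathcal A_l\ge cR^\eta\mathcal B,\qquad|\omega_l-\theta_l|\le2c_1,
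\]
where the $\omega_l$ are unit vectors.

Since $|\omega_k\pm\omega_l|\ge c_1$ for $k\neq l$, these $J$ plane waves are linearly independent on the ball. Their directions and phases range over a compact set. Hence, for large $i$,
\[
\Big\|\sum_ld_lF_l\Big\|_{Q_i}\ge cR^\eta\mathcal B\max_l|d_l|\qquad\text{for all }d\in\R^J .
\]
Freeze all coefficients except those of $F_1,\dots,F_J$. By the last bound, the set of coefficient vectors for which the inequality fails has diameter at most $CR^{-\eta}$. So the probability of failure is at most
\[
CR^{-\eta J}\le C\tau^{-N}\le C|Q_i|.
\]
The $Q_i$ are disjoint, so these probabilities have a finite sum. By the Borel--Cantelli lemma, almost surely \eqref{low1}--\eqref{low3} hold for all large $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Take $u_0,v_0,\Gamma$ from Lemma \ref{approx}. For large $i$,
\begin{equation}\label{close}
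\Phi_2(\xi_i)\le R^{2\gamma-\eta}\|u_0\|_{Q_i}^p .
\end{equation}
If $\tau\dist(\xi_i,\Gamma)\le R^\eta$, this follows from \eqref{low3} and \eqref{eta}. Otherwise \eqref{majorants} gains a factor $R^{-\eta K}=R^{-p\nu}$, which compensates for using \eqref{low2} in place of \eqref{low3}.

\smallskip
\emph{Step 1: the inequalities near $\partial B_1$.}
Lemma \ref{peak}, applied to $u_0$, gives admissible balls $G_i$ on which $|u_0|\ge\frac12\|u_0\|_{Q_i}$ for large $i$. Apply Lemma \ref{move} to $v_0$, $\Phi_2$ and these balls, and call the result $v$. By part (iii) of that lemma and \eqref{low1}, $\|v\|_{Q_i}\gtrapprox R^\eta w^p$ for large $i$.

Lemma \ref{peak}, applied to $v$, now gives admissible balls $G_i'$ on which $|v|\ge\frac12\|v\|_{Q_i}$ for large $i$. Apply Lemma \ref{move} to $u_0$, $\Phi_1$ and the balls $G_i'$, and call the result $u$. By \eqref{low2},
\[
\|u-u_0\|_{Q_i}\lessapprox\tau^{-2}R^{2\gamma}w\le R^{3\eta-1}\|u_0\|_{Q_i}.
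\]
So, for large $i$, we have $\|u\|_{Q_i}\le2\|u_0\|_{Q_i}$, and $|u|\ge\frac14\|u_0\|_{Q_i}$ on $G_i$.

By construction, $\Delta v=0$ outside $\bigcup G_i$ and $\Delta u=0$ outside $\bigcup G_i'$. For large $i$ and every $n\ge0$, Lemma \ref{move}(i) and \eqref{close} give
\begin{equation}\label{final}
\begin{aligned}
|D^n\Delta v|&\lessapprox\tau^nR^{2\gamma-\eta}|u|^p&&\text{on }G_i,\\
|D^n\Delta u|&\lessapprox\tau^nR^{2\gamma-q\eta}|v|^q&&\text{on }G_i' .
\end{aligned}
\end{equation}
On $G_i$ we have $R^{-C}w\le|u|\le R^Cw$, hence $L(u)\approx R^2$. Likewise $L(v)\approx R^2$ on $G_i'$. Thus \eqref{log} holds outside finitely many of the balls $Q_i$. Being tame, $u$ and $v$ extend by zero to smooth functions on $\R^N$. Neither vanishes identically near $\partial B_1$.

\smallskip
\emph{Step 2: the finitely many remaining balls.}
Let $Q$ be one of them. We modify $u,v$ only on a compact subset of its interior. In $Q$, each of $\Delta u$ and $\Delta v$ is a single compactly supported radial function. Replace it by the point mass with the same center and integral, adding the Newtonian potential of the difference to $u$ or $v$. By Newton's theorem, this potential has compact support in the interior of $Q$. Now $u$ and $v$ are harmonic in $Q$, apart from at most one pole each.

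Around the distinct poles choose small disjoint balls inside $Q$, on which any function singular at the center has a strict sign. If the other function is regular and equal to zero at the center, add to it a smooth bump, supported in that ball and nonzero at the center. In a smaller concentric ball neither function vanishes. There, replace each singular function $z$ by $(1-\zeta)z\pm\zeta$. Here $0\le\zeta\le1$ is a cutoff supported in the smaller ball and equal to $1$ near the pole, and the sign is that of $z$.

The new $u,v$ are smooth. In $Q$, the support of $\Delta u$ is a compact subset of $\{v\ne0\}$, and the support of $\Delta v$ is a compact subset of $\{u\ne0\}$. Hence \eqref{log} holds in $Q$ with some constant. This proves the first assertion.

\smallskip
\emph{Step 3: the weights.}
Suppose $(N-1)\sigma>7+4k$, that is, $\gamma_N(\sigma)<-k$. Decreasing $\gamma$ if necessary, we assume $\gamma_N(\sigma)<\gamma<-k$. We choose $\eta$ so small that also $(2+\eta)k+2\gamma\le0$. Define
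\[
a=-\frac{\Delta u}{|v|^{q-1}v},\qquad b=-\frac{\Delta v}{|u|^{p-1}u},
\]
with value $0$ where the denominator vanishes. In $B_1$, each numerator vanishes near the zeros of its denominator, so $a,b\in C^\infty(B_1)$.

By Lemma \ref{peak}, for large $i$, $|D^nu|\lessapprox\tau^n|u|$ on $G_i$ and $|D^nv|\lessapprox\tau^n|v|$ on $G_i'$. With \eqref{final}, this gives
\[
|D^na|+|D^nb|\lessapprox\tau^nR^{2\gamma-q\eta}\le R^{-q\eta}\qquad\text{for }n\le k .
\]
These derivatives tend to zero at $\partial B_1$. Hence $a,b\in C^k_c(\R^N)$, and $(u,v)$ solves \eqref{LE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: necessity]
If $pq=1$ and \eqref{range} fails, then $N\ge9$ and $(N-1)\sigma>7$. Theorem \ref{negative} applies with $k=0$. If $pq<1$, we use the usual dead core solution. Let
\[
\alpha=\frac{2(1+q)}{1-pq},\qquad\beta=\frac{2(1+p)}{1-pq}.
\]
Then $u=(x_1)_+^\alpha$ and $v=(x_1)_+^\beta$ are $C^2$ and solve \eqref{LE} with $a=-\alpha(\alpha-1)$ and $b=-\beta(\beta-1)$.
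\end{proof}

\section{Further discussion and open problems}\label{sec disc}

\begin{example}
In dimension $9$, the strong UCP holds on the curve $pq=1$ exactly for $1/15\le p\le15$. For $(p,q)=(3,1/3)$ it holds exactly when $N\le15$, and for $(p,q)=(2,1/2)$ exactly when $N\le22$. The linear case $p=q=1$ is the only point of the curve at which it holds in every dimension.
\end{example}

\begin{example}
For every $p\ne1$ and every $k$, the UCP fails for \eqref{LE} with $q=1/p$ and suitable $C^k$ weights, once $N$ is large enough. For $(p,q)=(3,1/3)$, Theorem \ref{negative} gives such weights when $N\ge16+8k$.
\end{example}

Theorem \ref{main} leaves no case open in the class \eqref{growth}. Two related questions are not answered here.

The first concerns the logarithmic scale. If $\sigma<2/N$, Theorems \ref{positive} and \ref{negative} do not decide the values $\gamma_N(2/N)<\gamma\le\gamma_N(\sigma)$, all of which lie in $(5/4,7/4]$. In this range $q+1$ and $p+1$ are outside the scope of \eqref{sogge} and its dual. The optimal form of Lemma \ref{multiplier} is then a problem of Bochner--Riesz type on the sphere.

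The second concerns special weights. Theorem \ref{main} applies to \eqref{LE} with any locally bounded weights, in particular to the power weights considered in \cite{MNS}. The weights in Theorem \ref{negative}, however, vanish on open sets, and we do not control their signs.

\begin{problem}
Let $N\ge9$, $pq=1$ and $\max\{p,q\}>\frac{N+6}{N-8}$. Does the strong UCP hold for \eqref{LE} with $a\equiv b\equiv1$?
\end{problem}

By Theorem \ref{negative}, a positive answer cannot follow from the growth condition \eqref{growth} alone.

\end{document}
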